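\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Indiscernible Subspaces and Stable Fra\"iss\'e Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46B04, 46C15, Secondary 46B07, 03C66}
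\keywords{Fra\"iss\'e Banach spaces, Mazur's rotation problem, indiscernible subspaces}

\begin{abstract}
Hilbert space and the Gurarij space are stable Fra\"iss\'e: an almost isometry between finite dimensional subspaces is close to a global isometry, with a modulus that does not depend on the dimension. Ferenczi, L\'opez-Abad, Mbombo, and Todorcevic asked whether there are other separable examples.

We settle the part of their problem that corresponds to the isometric half of Mazur's rotation problem, by showing that every stable Fra\"iss\'e renorming of a Hilbert space is Euclidean. The proof rests on a joint, quantitative form of Hanson's indiscernible subspaces.

We then show that a stable Fra\"iss\'e space of non-trivial type has type $2-\e$ and cotype $2+\e$ for all $\e\in(0,1)$, and that it is a Hilbert space as soon as it has weak cotype $2$. Two cases of the general problem remain open.
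\end{abstract}

\maketitle

\section{Introduction}

A finite dimensional normed space whose isometries act transitively on the unit sphere is Euclidean, because an inner product can be averaged over the isometry group. This argument is unavailable in infinite dimensions, even for a renorming of Hilbert space, since a bounded group of operators need not preserve any equivalent inner product (see \cite{FR}). Whether a transitive renorming of Hilbert space must be Euclidean is the isometric half of Mazur's rotation problem \cite[Prob.\ 1.2]{CFR}.

Ferenczi, L\'opez-Abad, Mbombo, and Todorcevic \cite{FLMT} studied multidimensional forms of transitivity. One of these, which goes back to Lupini \cite{Lup}, is the stable Fra\"iss\'e property (Definition~\ref{defn:stable}). They asked whether Hilbert space and the Gurarij space are the only separable spaces with this property \cite[Prob.\ 2.6]{FLMT}. We prove the following.

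\begin{thm}\label{thm:main}
Let $X$ be an infinite dimensional real stable Fra\"iss\'e space.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is isomorphic to a Hilbert space, then it is isometric to one.
\item More generally, if $X$ has non-trivial type and weak cotype $2$, then it is isometric to a Hilbert space.
\item If $X$ has non-trivial type, then it has type $p$ for every $p\in[1,2)$ and cotype $q$ for every $q>2$.
\end{enumerate}
\end{thm}

This answers the question for renormings of Hilbert space and for all spaces of non-trivial type outside of one borderline class. It is not a complete solution of \cite[Prob.\ 2.6]{FLMT}. Corollary~\ref{cor:left} lists the two cases that are left.

The closest earlier results that we know of are these. The Gurarij space is the only separable Fra\"iss\'e space without finite cotype \cite[Prop.\ 2.13]{FLMT}. Wu \cite{Wu} showed that an almost transitive weak Hilbert space is isomorphic to a Hilbert space, leaving open whether its norm is Euclidean. Other rigidity theorems for almost transitive norms assume the presence of special operators, such as contractive projections of finite codimension \cite{Wu} or isometries that are close to the identity in norm \cite{Cab}. We assume nothing of this kind, and we do not assume that the norm is smooth or that the isometry group is amenable.

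\subsection{Overview}

Section~\ref{sec:prelim} collects definitions and the results that we quote.

Section~\ref{sec:ind} concerns the main tool. In his work on categoricity, Hanson \cite[Sec.\ 6]{Han} introduced indiscernible subspaces. These are Hilbert subspaces of a Banach structure in which the type of a tuple depends only on its inner products, and he obtained them from Milman's Ramsey theorem for spheres. We use the same idea for several subspaces at once, keeping track of the norm only. The isometry type of such a family is given by a function that makes no reference to the dimensions of its members, so the dimensions can be changed at will. We show that these families exist in proportional dimension, with a proportion that does not depend on the number of members.

Section~\ref{sec:hilbert} proves part (i). We consider the set $\Omega$ of all inner products that approximate the norm optimally. Their contact points with the unit ball give a weighted orthonormal system on which all members of $\Omega$ nearly agree. On the other hand, if two members of $\Omega$ have a non-compact difference, then homogeneity produces a disagreement on every \emph{unweighted} orthonormal system. Indiscernible subspaces let us trade weights for dimensions, and the two statements then conflict. Hence $\Omega$ is weakly compact and contains an invariant inner product.

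Section~\ref{sec:type} proves parts (ii) and (iii) and ends with the remaining questions. Part (iii) may be compared with a theorem of Castillo and Plichko \cite{CP}, who reach a similar conclusion from the extendability of all operators defined on finite dimensional subspaces.

\section{Preliminaries}\label{sec:prelim}

\begin{conv}
All spaces are real, and $X$ is always an infinite dimensional Banach space. Separability is not assumed unless it is mentioned.
\end{conv}

\subsection{Notation}

\begin{nota}
We write $\|\cdot\|$ for the norm of $X$ and $|\cdot|$ for Euclidean norms. $\Iso(X)$ is the group of surjective linear isometries of $X$. For $L\geq 1$, a linear map $T$ between normed spaces is an \emph{$L$-embedding} if $L^{-1}\|h\|\leq\|Th\|\leq L\|h\|$ for all $h$. We write $p_X$ for the supremum of the types of $X$ and $q_X$ for the infimum of its cotypes, and we say that $X$ has \emph{non-trivial type} if $p_X>1$. The exponent conjugate to $p$ is $p'$.
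\end{nota}

\subsection{Basic Facts and Definitions}

\begin{defn}\label{defn:stable}
$X$ is \emph{stable Fra\"iss\'e} if for every $\e>0$ there is a $\delta>0$ such that for every finite dimensional $E\subseteq X$ and every $(1+\delta)$-embedding $\gamma:E\to X$, there is a $g\in\Iso(X)$ with $\|g|_E-\gamma\|\leq\e$.
\end{defn}

The word `stable' here is unrelated to model theoretic stability. Taking $E$ to be a line shows that such a space is \emph{almost transitive}, i.e.\ every orbit in the unit sphere is dense in it. We will use the definition in the following form.

\begin{lem}\label{lem:move}
Let $X$ be stable Fra\"iss\'e. For all $\e>0$ and $L\geq1$ there is a $\delta(\e,L)>0$ with the following property. If $V$ is a finite dimensional normed space and $S,T:V\to X$ are $L$-embeddings with $\big|\|Sh\|-\|Th\|\big|\leq\delta(\e,L)\|h\|$ for all $h\in V$, then $\|gT-S\|\leq\e$ for some $g\in\Iso(X)$.
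\end{lem}

\begin{proof}
If the two norms differ by at most $\delta\|h\|$, then $ST^{-1}$ is a $(1+L\delta)$-embedding of $T(V)$. Apply Definition~\ref{defn:stable} with $\e/L$.
\end{proof}

\begin{fact}[Milman \cite{Mil}; see also \cite{FLM}]\label{fact:milman}
For all $L\geq1$ and $\delta>0$ there is a $c>0$ such that for every $L$-embedding $T:\ell_2^n\to X$ there are a subspace $K\subseteq\ell_2^n$ with $\dim K\geq cn$ and an $a\in[L^{-1},L]$ for which $\big|\|Th\|-a|h|\big|\leq\delta|h|$ on $K$.
\end{fact}

\begin{fact}[Slepian's and Gordon's inequalities \cite{Gor}]\label{fact:gordon}
Let $\Xi$ and $\Upsilon$ be centered Gaussian processes with continuous paths on a product $\mathcal S\times\mathcal D$ of compact metric spaces. Suppose that
\[
\E\,\Xi_{h,\varphi}\Xi_{h',\varphi'}\geq\E\,\Upsilon_{h,\varphi}\Upsilon_{h',\varphi'}
\]
for all indices, with equality whenever $h=h'$. Then for every continuous $\lambda:\mathcal S\to\R$,
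\begin{align*}
\Prob\big(\forall h\ \max\nolimits_\varphi\Xi_{h,\varphi}\leq\lambda(h)\big)&\geq\Prob\big(\forall h\ \max\nolimits_\varphi\Upsilon_{h,\varphi}\leq\lambda(h)\big),\\
\Prob\big(\forall h\ \max\nolimits_\varphi\Xi_{h,\varphi}\geq\lambda(h)\big)&\geq\Prob\big(\forall h\ \max\nolimits_\varphi\Upsilon_{h,\varphi}\geq\lambda(h)\big).
\end{align*}
\end{fact}

These inequalities are usually stated for finite index sets. The version above follows by passing to finite nets and using the continuity of the paths.

\begin{fact}[Ryll-Nardzewski \cite{RN}]\label{fact:RN}
A group of linear isometries of a Banach space that preserves a non-empty weakly compact convex set fixes a point of that set.
\end{fact}

Fact~\ref{fact:RN} applies to any bounded group of operators, since such a group is isometric for an equivalent norm.

\section{Jointly Indiscernible Subspaces}\label{sec:ind}

Direct sums of Euclidean spaces will always carry the Euclidean norm.

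\begin{defn}
Let $\rho$ be a norm on $\R^m$ and let $\delta\geq0$. A linear map $T:\ell_2^{k_1}\oplus\dots\oplus\ell_2^{k_m}\to X$ is \emph{$(\rho,\delta)$-indiscernible} if
\[
\big|\|Th\|-\rho(|h_1|,\dots,|h_m|)\big|\leq\delta|h|
\]
for all $h=(h_1,\dots,h_m)$. We write $T_j$ for the restriction of $T$ to the $j$th summand.
\end{defn}

For $m=1$ and $\delta=0$ this is the quantifier-free version of Hanson's notion. The property is preserved when each summand is replaced by a subspace.

Compare the following proposition with Fact~\ref{fact:milman}. It will be essential that the error does not depend on $m$. The proof is a block diagonal version of Gordon's proof of Dvoretzky's theorem \cite{Gor}.

\begin{prop}\label{prop:ind}
Fix $m\geq1$, $L\geq1$, and $c\in(0,1)$. For each $M\geq1$, let $U^M:(\ell_2^M)^m\to X$ be an $L$-embedding. There are a norm $\rho$ on $\R^m$ with $L^{-1}|r|\leq\rho(r)\leq L|r|$ and an infinite set $\mathcal M$ of integers with the following property. For each $M\in\mathcal M$ there are operators $A_1,\dots,A_m:\ell_2^{\lfloor cM\rfloor}\to\ell_2^M$ of norm at most $3$ such that $U^M\circ(A_1\oplus\dots\oplus A_m)$ is $(\rho,2L\sqrt c)$-indiscernible.
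\end{prop}

\begin{proof}
We say that an event is \emph{likely} if its probability tends to $1$ as $M\to\infty$ along the subsequence under consideration. Let $k=\lfloor cM\rfloor$. For $j\leq m$, take an $M\times k$ matrix $G_j$, vectors $\xi_j\in\R^M$ and $\xi'_j\in\R^k$, and a scalar $z_j$, all with independent standard Gaussian entries. For $r\in\R^m$, let
\[
R_M(r)=M^{-1/2}\|U^M(r_1\xi_1,\dots,r_m\xi_m)\|.
\]
The seminorms $\E R_M$ are $L$-Lipschitz, so along a subsequence they converge to a seminorm $\rho$. We restrict attention to this subsequence. For a fixed unit vector $r$, $R_M(r)$ is an $LM^{-1/2}$-Lipschitz function of the $\xi_j$, so its variance is at most $L^2/M$. Moreover $|\xi_j|/\sqrt M\to1$ in probability, so it is likely that $R_M$ is $2L$-Lipschitz in $r$. Therefore $R_M\to\rho$ in probability, uniformly on the unit sphere, and $L^{-1}|r|\leq\rho(r)\leq L|r|$.

Let $\mathcal S$ be the unit sphere of $(\ell_2^k)^m$, and let $\mathcal D\subseteq(\ell_2^M)^m$ be the image of the unit ball of $X^*$ under the adjoint of $U^M$. Thus $\mathcal D$ is compact, $|\varphi|\leq L$ on $\mathcal D$, and $\|U^My\|=\max_{\varphi\in\mathcal D}\langle y,\varphi\rangle$. Define
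\begin{align*}
\Xi_{h,\varphi}&=M^{-1/2}\sum_j\big(\langle G_jh_j,\varphi_j\rangle+|h_j||\varphi_j|z_j\big),\\
\Upsilon_{h,\varphi}&=M^{-1/2}\sum_j\big(|h_j|\langle\xi_j,\varphi_j\rangle+|\varphi_j|\langle\xi'_j,h_j\rangle\big).
\end{align*}
The difference $\E\,\Xi_{h,\varphi}\Xi_{h',\varphi'}-\E\,\Upsilon_{h,\varphi}\Upsilon_{h',\varphi'}$ is equal to
\[
\frac1M\sum_j\big(|h_j||h'_j|-\langle h_j,h'_j\rangle\big)\big(|\varphi_j||\varphi'_j|-\langle\varphi_j,\varphi'_j\rangle\big),
\]
which is non-negative and vanishes when $h=h'$. So Fact~\ref{fact:gordon} applies.

Write $r(h)=(|h_1|,\dots,|h_m|)$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_j|\varphi_j|\langle\xi'_j,h_j\rangle\Big|\leq L\max_j|\xi'_j|,
\]
and it is likely that $\max_j|\xi'_j|\leq\frac54\sqrt{cM}$. The remaining part of $\Upsilon_{h,\varphi}$ has maximum $R_M(r(h))$ over $\varphi$. Hence it is likely that
\[
\big|\max\nolimits_\varphi\Upsilon_{h,\varphi}-\rho(r(h))\big|\leq\tfrac32L\sqrt c\quad\text{for all }h\in\mathcal S.
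\]
By the two inequalities of Fact~\ref{fact:gordon}, the same statement is likely for $\Xi$. The terms of $\Xi$ involving the $z_j$ contribute at most $LM^{-1/2}\max_j|z_j|$, which tends to $0$ in probability. So with $A_j=M^{-1/2}G_j$, it is likely that $U^M\circ(A_1\oplus\dots\oplus A_m)$ is $(\rho,2L\sqrt c)$-indiscernible. Finally, $\E\|G_j\|\leq\sqrt M+\sqrt k$ and $\|G_j\|$ has variance at most $1$, so it is likely that $\|A_j\|\leq3$ for all $j$.
\end{proof}

\section{Renormings of Hilbert Space}\label{sec:hilbert}

Throughout this section $X$ is stable Fra\"iss\'e and isomorphic to a Hilbert space.

\subsection{Optimal Inner Products}

Let $C$ be the least constant for which there is an inner product on $X$ whose norm satisfies $\|x\|\leq|x|\leq C\|x\|$. The minimum is attained, because uniformly bounded bilinear forms have pointwise cluster points. Fix such an inner product. Adjoints, orthogonality, and the Hilbert--Schmidt norm $\|\cdot\|_{\HS}$ will all refer to it.

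\begin{nota}
$\Omega$ is the set of self-adjoint operators $A$ on $X$ such that
\[
\|x\|^2\leq\langle Ax,x\rangle\leq C^2\|x\|^2\quad\text{for all }x\in X,
\]
and $\Omega-\Omega=\{A-B:A,B\in\Omega\}$.
\end{nota}

The set $\Omega$ contains the identity, and it is convex and compact in the weak operator topology. Both $\Omega$ and $\Omega-\Omega$ are invariant under $A\mapsto g^*Ag$ for $g\in\Iso(X)$. We will use the following bounds without comment. With respect to $|\cdot|$, every member of $\Omega$ or of $\Omega-\Omega$ has norm at most $C^2$, and for $g\in\Iso(X)$ the operators $g$, $g^{-1}$, and their adjoints have norm at most $C$.

The next lemma is in the spirit of the classical arguments with contact points of distance ellipsoids \cite{Lew}.

\begin{lem}\label{lem:pin}
For every $\theta>0$ there are orthonormal vectors $e_1,\dots,e_m$ and positive weights $\lambda_1,\dots,\lambda_m$ with sum $1$ such that
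\[
\sum_j\lambda_j|De_j|^2\leq\theta\quad\text{for all }D\in\Omega-\Omega.
\]
\end{lem}

\begin{proof}
Every $A\in\Omega$ satisfies $\inf_{\|x\|=1}\langle Ax,x\rangle=1$, since otherwise a multiple of $A$ would contradict the minimality of $C$. Let $\alpha=\theta/(4C^2)$. By the minimax theorem, applied on the compact convex set $\Omega$, there is a finitely supported probability measure $\nu$ on the unit sphere of $X$ such that
\[
\int\langle Ax,x\rangle\,d\nu(x)\leq1+\alpha\quad\text{for all }A\in\Omega.
\]

For $\|x\|=1$, choose $f_x\in X$ with $\langle f_x,x\rangle=1$ and $|\langle f_x,y\rangle|\leq\|y\|$ for all $y$. For any $A\in\Omega$, the operator $P=A-f_x\otimes f_x$ satisfies $0\leq P\leq C^2I$. Hence
\[
|Ax-f_x|^2=|Px|^2\leq C^2\langle Px,x\rangle=C^2(\langle Ax,x\rangle-1).
\]
Since $f_x$ does not depend on $A$, we get $\int|Dx|^2\,d\nu\leq4C^2\alpha=\theta$ for all $D\in\Omega-\Omega$.

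Now diagonalize $\int x\otimes x\,d\nu=\sum_j\sigma_j\,e_j\otimes e_j$, with $\sigma_j>0$. We have $\sum_j\sigma_j|De_j|^2=\int|Dx|^2\,d\nu$ and $\sum_j\sigma_j=\int|x|^2\,d\nu\geq1$. So we may take $\lambda_j=\sigma_j/\sum_i\sigma_i$.
\end{proof}

We have no control over the weights, which may be spread over many orders of magnitude. In order to apply Proposition~\ref{prop:ind}, we need many nearly orthogonal copies of the system $e_1,\dots,e_m$. The argument is a standard one from the theory of weakly almost periodic representations.

\begin{lem}\label{lem:copies}
For all orthonormal $e_1,\dots,e_m$ and all $M\geq1$, there are $g_1,\dots,g_M\in\Iso(X)$ such that the map $U^M:(\ell_2^M)^m\to X$ given by $U^My=\sum_{j,i}y_{j,i}\,g_ie_j$ is a $2C^2$-embedding.
\end{lem}

\begin{proof}
Let $F$ be the span of the $e_j$, and let $P_F$ be the orthogonal projection onto $F$.

\emph{Claim:} For every finite dimensional $F'\subseteq X$, $\inf_{g\in\Iso(X)}\|P_{F'}gP_F\|_{\HS}=0$.

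\emph{Proof of claim.} The group $\Iso(X)$ acts boundedly on the Hilbert space of Hilbert--Schmidt operators by $S\mapsto gSg^*$. By Fact~\ref{fact:RN}, the closed convex hull of the orbit of $P_F$ contains a fixed point $S$. Let $B^\circ$ be the polar of the unit ball of $X$. Since $gS=S(g^*)^{-1}$ and $g^*B^\circ=B^\circ$, the relatively compact set $S(B^\circ)$ is invariant under $\Iso(X)$. By almost transitivity no non-zero orbit is relatively compact, so $S=0$. The continuous linear functional $S\mapsto\tr(SP_{F'})$ takes the value $\|P_{F'}gP_F\|^2_{\HS}$ at $gP_Fg^*$, so the infimum of these values is $0$. \hfill$\square_{\text{claim}}$

By the claim we can choose $g_1,\dots,g_M$ one at a time so that the spaces $g_iF$ are as close to pairwise orthogonal as we like. In particular we can ensure that
\[
\tfrac12\sum_i|g_iw_i|^2\leq\Big|\sum_ig_iw_i\Big|^2\leq2\sum_i|g_iw_i|^2
\]
for all $w_i\in F$. This gives $(\sqrt2C^2)^{-1}|y|\leq\|U^My\|\leq\sqrt2C|y|$.
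\end{proof}

The following lemma pulls in the opposite direction from Lemma~\ref{lem:pin}.

\begin{lem}\label{lem:flex}
Suppose that some $D_0\in\Omega-\Omega$ is not compact. Then for every $L\geq1$ there is a $\kappa>0$ such that for every $n$ and every $L$-embedding $T:\ell_2^n\to X$, there is a $D\in\Omega-\Omega$ with $\|DT\|_{\HS}^2\geq\kappa n$.
\end{lem}

\begin{proof}
By the spectral theorem there are an $\eta>0$ and an infinite dimensional subspace $Y$ with $|D_0y|\geq\eta|y|$ on $Y$. Let $\e=\eta/(4LC^3)$ and $\delta=\min\{\delta(\e,2L),L^{-1}\}$.

By Fact~\ref{fact:milman} there are a subspace $K\subseteq\ell_2^n$ of dimension at least $cn$ and an $a\in[L^{-1},L]$ such that $\big|\|Th\|-a|h|\big|\leq\frac\delta2|h|$ on $K$. Here $c>0$ does not depend on $n$ or $T$. Applying the same fact to a sufficiently large subspace of $Y$ and rescaling, we find a linear map $S:K\to Y$ with $\big|\|Sh\|-a|h|\big|\leq\frac\delta2|h|$. Both $S$ and $T|_K$ are $2L$-embeddings, so Lemma~\ref{lem:move} gives a $g\in\Iso(X)$ with $\|gT|_K-S\|\leq\e$.

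Let $D=g^*D_0g$. For a unit vector $h\in K$,
\[
C|DTh|\geq|D_0gTh|\geq|D_0Sh|-C^3\e\geq\frac{\eta}{2L}-\frac{\eta}{4L}=\frac{\eta}{4L}.
\]
Summing over an orthonormal basis of $K$ gives the result with $\kappa=c\eta^2/(4LC)^2$.
\end{proof}

\subsection{Main Theorem}

\begin{prop}\label{prop:compact}
Every member of $\Omega-\Omega$ is a compact operator.
\end{prop}

\begin{proof}
Assume not. Let $L=2C^2$, and choose constants in the following order.
\begin{itemize}
\item Let $\kappa$ be given by Lemma~\ref{lem:flex} for $2L$-embeddings.
\item Let $\e=\sqrt\kappa/(5C^3)$.
\item Choose $c\in(0,1)$ with $4L\sqrt c\leq\min\{\delta(\e,2L),L^{-1}\}$.
\item Choose $\theta>0$ with $18C^4\theta/c<\kappa/4$.
\end{itemize}
Let $e_j$ and $\lambda_j$, for $j\leq m$, be given by Lemma~\ref{lem:pin} for this $\theta$. Let the maps $U^M$ be given by Lemma~\ref{lem:copies}. Apply Proposition~\ref{prop:ind} to get $\rho$, $\mathcal M$, and a $(\rho,2L\sqrt c)$-indiscernible map for each $M\in\mathcal M$. By the choice of $c$, every $(\rho,2L\sqrt c)$-indiscernible map is a $2L$-embedding.

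Fix $M\in\mathcal M$ large enough that $k=\lfloor cM\rfloor\geq cM/2$, and let
\[
T=U^M\circ(A_1\oplus\dots\oplus A_m):(\ell_2^k)^m\to X
\]
be the corresponding map.

\emph{Claim 1:} For every $D\in\Omega-\Omega$, $\sum_j\lambda_j\|DT_j\|^2_{\HS}\leq18C^2\theta k/c$.

\emph{Proof of claim 1.} For each $i\leq M$ we have $g_i^*Dg_i\in\Omega-\Omega$, and therefore $\sum_j\lambda_j|Dg_ie_j|^2\leq C^2\theta$. Summing over $i$ gives $\sum_j\lambda_j\|DU^M_j\|^2_{\HS}\leq C^2\theta M$. The claim follows, since $T_j=U^M_jA_j$, $\|A_j\|\leq3$, and $M\leq2k/c$. \hfill$\square_{\text{claim 1}}$

\emph{Claim 2:} There are a $(\rho,2L\sqrt c)$-indiscernible map $S:(\ell_2^k)^m\to X$ and a $D\in\Omega-\Omega$ such that $\sum_j\lambda_j\|DS_j\|^2_{\HS}\geq\kappa k/2$.

\emph{Proof of claim 2.} Choose $n$ large enough that the integers $k_j=\lceil\lambda_jn\rceil$ satisfy $k\leq k_j\leq2\lambda_jn$ for all $j$. Take the indiscernible map corresponding to a sufficiently large member of $\mathcal M$ and restrict it to get a $(\rho,2L\sqrt c)$-indiscernible map
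\[
T':\ell_2^{k_1}\oplus\dots\oplus\ell_2^{k_m}\to X.
\]
Its domain has dimension at least $n$. By Lemma~\ref{lem:flex} there is a $D\in\Omega-\Omega$ with $\sum_j\|DT'_j\|^2_{\HS}\geq\kappa n$. In the $j$th summand, keep the $k$ standard basis vectors $b$ for which $|DT'b|$ is largest, and let $S$ be the resulting restriction of $T'$. Then
\[
\lambda_j\|DS_j\|_{\HS}^2\geq\frac{\lambda_jk}{k_j}\|DT'_j\|^2_{\HS}\geq\frac{k}{2n}\|DT'_j\|^2_{\HS},
\]
and we sum over $j$. \hfill$\square_{\text{claim 2}}$

The maps $S$ and $T$ are indiscernible for the same $\rho$, so $\big|\|Sh\|-\|Th\|\big|\leq4L\sqrt c\,|h|$ for all $h$. By Lemma~\ref{lem:move} there is a $g\in\Iso(X)$ with $\|gT-S\|\leq\e$. With $D$ as in Claim 2, we have $|DgTb-DSb|\leq C^3\e$ for every standard basis vector $b$. Hence
\[
\Big(\frac1k\sum_j\lambda_j\|DgT_j\|^2_{\HS}\Big)^{1/2}\geq\sqrt{\kappa/2}-C^3\e\geq\frac{\sqrt\kappa}{2}.
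\]
On the other hand, Claim 1 applied to $g^*Dg$ gives
\[
\frac1k\sum_j\lambda_j\|DgT_j\|^2_{\HS}\leq\frac{C^2}{k}\sum_j\lambda_j\|g^*DgT_j\|^2_{\HS}\leq\frac{18C^4\theta}{c}<\frac\kappa4,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
By Proposition~\ref{prop:compact}, $\Omega-I$ is a bounded set of compact operators. The dual of the space of compact operators is the trace class, so on this set the weak operator topology agrees with the weak topology. Therefore $\Omega$ is weakly compact. By Fact~\ref{fact:RN} there is an $A\in\Omega$ with $g^*Ag=A$ for all $g\in\Iso(X)$. The continuous function $\langle Ax,x\rangle$ is then constant on a dense subset of the unit sphere, so it is a positive multiple of $\|x\|^2$.
\end{proof}

\section{Spaces of Non-trivial Type}\label{sec:type}

\subsection{Complemented Euclidean Subspaces}

\begin{defn}[\cite{MP,PisBook}]
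$X$ has \emph{weak cotype $2$} if there are $c>0$ and $L\geq1$ such that every finite dimensional $E\subseteq X$ contains the range of an $L$-embedding of $\ell_2^n$ for some $n\geq c\dim E$. It is a \emph{weak Hilbert space} if, for some such $c$ and $L$, this range can also be taken to be the range of a projection on $X$ of norm at most $L$.
\end{defn}

\begin{fact}\label{fact:local}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \emph{\cite{MaP}} For all $n$ and $\delta>0$, there are $(1+\delta)$-embeddings of $\ell_{p_X}^n$ and $\ell_{q_X}^n$ into $X$. If $p_X>1$, then $q_X<\infty$.
\item \emph{\cite{FT,Pis}} If $p_X>1$, then there is a $\lambda$ such that for every $n$, some $2$-embedding of $\ell_2^n$ into $X$ has a left inverse of norm at most $\lambda$.
\item \emph{\cite{FLM}} Cotype $2$ implies weak cotype $2$. If $2<s<\infty$ and there is an $L$-embedding of $\ell_2^k$ into $\ell_s^n$, then $k\leq Bn^{2/s}$, where $B$ depends only on $s$ and $L$.
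\item \emph{\cite[Thm.\ 6.5]{Wu}, with \cite[Ch.\ 14]{PisBook}.} An almost transitive weak Hilbert space is isomorphic to a Hilbert space.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:complemented}
Let $X$ be stable Fra\"iss\'e with $p_X>1$. For every $L$ there are $c>0$ and $\Lambda$ such that the range of any $L$-embedding of $\ell_2^n$ into $X$ contains the range of a $2$-embedding $T:\ell_2^k\to X$, with $k\geq cn$, that has a left inverse of norm at most $\Lambda$.
\end{lem}

\begin{proof}
Take $\lambda$ from Fact~\ref{fact:local} (ii), and let $\delta=\frac12\min\{\delta(\frac1{4\lambda},2),1\}$. By Fact~\ref{fact:milman} and rescaling, the given range contains the range of a map $T:\ell_2^k\to X$ with $k\geq cn$ and $\big|\|Th\|-|h|\big|\leq\delta|h|$.

Apply Fact~\ref{fact:milman} also to one of the embeddings in Fact~\ref{fact:local} (ii) of sufficiently large dimension. After rescaling we get a map $S:\ell_2^k\to X$ satisfying the same estimate as $T$. Composing the given left inverse with an orthogonal projection, we see that $S$ has a left inverse $R$ with $\|R\|\leq2\lambda$. By Lemma~\ref{lem:move} there is a $g\in\Iso(X)$ with $\|gT-S\|\leq\frac1{4\lambda}$. Then $\|RgT-I\|\leq\frac12$, and $(RgT)^{-1}Rg$ is a left inverse of $T$ of norm at most $4\lambda$.
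\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
By weak cotype $2$ and Lemma~\ref{lem:complemented}, $X$ is a weak Hilbert space. It is isomorphic to a Hilbert space by Fact~\ref{fact:local} (iv), so part (i) of the theorem applies.
\end{proof}

\begin{prop}\label{prop:type}
If $X$ is stable Fra\"iss\'e and $p_X>1$, then $p_X=2$.
\end{prop}

\begin{proof}
Assume that $p=p_X<2$, and take $2$-embeddings of the spaces $\ell_p^n$ into $X$. Since $\ell_p$ has cotype $2$, Fact~\ref{fact:local} (iii) and Lemma~\ref{lem:complemented} show that the identity of $\ell_2^k$ factors through $\ell_p^n$ for some $k\geq cn$, with constants that do not depend on $n$. By duality, $\ell_2^k$ embeds into $\ell_{p'}^n$ with bounded distortion. Since $p'>2$, this contradicts Fact~\ref{fact:local} (iii) for large $n$.
\end{proof}

\subsection{The Cotype Index}

Euclidean subspaces of $\ell_q$ are complemented when $q>2$, so a different argument is needed for $q_X$. We will embed a space with many symmetries into an $\ell_q^n$ of rather small dimension and then average over the symmetries.

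\begin{nota}
Fix $q\in(2,\infty)$. Let $I$ be the disjoint union of three sets $I_1$, $I_2$, and $I_3$ of size $k$. A \emph{row} is a vector $r\in\{0,\pm1\}^I$ with exactly one non-zero entry in each of the three sets. For a probability measure $\nu$ on the rows and $x\in\R^I$, let
\[
\|x\|_\nu=\Big(\int|\langle r,x\rangle|^q\,d\nu(r)\Big)^{1/q}.
\]
Let $\mu$ be the uniform measure on the rows.
\end{nota}

The proof of the next lemma treats large and small coordinates separately, as is usual for sparse random matrices (see \cite{FKS}).

\begin{lem}\label{lem:sample}
Fix $\beta\in(\frac32,2)$ and $\delta>0$. For all sufficiently large $k$ there is a list of $n=\lceil k^\beta\rceil$ rows whose empirical measure $\hat\mu$ satisfies $\big|\|x\|_{\hat\mu}-\|x\|_\mu\big|\leq\delta\|x\|_\mu$ for all $x\in\R^I$.
\end{lem}

\begin{proof}
Let $[x]=(k^{-1}\sum_{a\in I}|x_a|^q)^{1/q}$. By Jensen's inequality, $\|x\|^q_\mu\geq k^{-1}\sum_{a\in I_l}|x_a|^q$ for each $l$, so $\|x\|_\mu\geq[x]/3$. Choose the $n$ rows independently according to $\mu$. All asymptotic notation refers to $k\to\infty$.

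\emph{Claim:} With probability tending to $1$, both $\nu=\mu$ and $\nu=\hat\mu$ satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item $\nu(r_a\neq0)=(1+o(1))/k$, uniformly in $a\in I$.
\item $\nu(r_a\neq0\text{ and }r_b\neq0)=o(k^{-3/2})$, uniformly in $a\neq b$.
\item $\|z\|^q_\nu=\|z\|^q_\mu+o(1)$, uniformly over $z$ with $[z]\leq1$ and $\|z\|^q_\infty\leq k^{1/2}$.
\end{enumerate}

\emph{Proof of claim.} All three are clear for $\mu$. For $\hat\mu$, (a) follows from Chernoff's bound, since $n/k\geq k^{1/2}$. For (b), the number of chosen rows that involve both $a$ and $b$ is binomial with mean at most $1$. It exceeds $\log k$ with probability at most $1/\lceil\log k\rceil!=o(k^{-2})$, and $n^{-1}\log k=o(k^{-3/2})$.

For (c), fix $z$. The variable $|\langle r,z\rangle|^q$ is bounded by $3^qk^{1/2}$ and has mean at most $3^q$. By Bernstein's inequality, for $\alpha\in(0,1)$, the probability that $\|z\|^q_{\hat\mu}$ and $\|z\|^q_\mu$ differ by more than $\alpha$ is at most $2\exp(-c_q\alpha^2k^{\beta-1/2})$. The set of admissible $z$ has a $k^{-2}$-net for $\|\cdot\|_\infty$ of size $\exp(O(k\log k))$, and passing to the net changes $|\langle r,z\rangle|^q$ by $o(1)$. Since $\beta-\frac12>1$, a union bound finishes the proof. \hfill$\square_{\text{claim}}$

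Fix rows as in the claim and let $\nu$ be either measure. By (a), for large $k$ and all $w$,
\[
\|w\|_\nu^q\leq3^{q-1}\sum_a\nu(r_a\neq0)|w_a|^q\leq3^q[w]^q.
\]
Fix an integer $R\geq2$, and let $[x]=1$. Among the thresholds $\tau=k^{1/(2q)}R^{-l}$, with $0\leq l<R$, there is one for which the part $w$ of $x$ on which $\tau/R<|x_a|\leq\tau$ has $[w]^q\leq1/R$. Write $x=y+w+z$, where $y$ is the part on which $|x_a|>\tau$ and $z$ is the part on which $|x_a|\leq\tau/R$. The support of $y$ has size $s\leq k\tau^{-q}=O(k^{1/2})$.

By (b), for each $a$ in the support of $y$, the rows that involve $a$ and a second point of this support have measure $o(1/k)$. Together with (a), this gives $\|y\|^q_\nu=[y]^q+o(1)$.

The set $\mathcal A$ of rows that meet the support of $y$ has measure at most $2s/k\leq2\tau^{-q}$, and $|\langle r,z\rangle|\leq3\tau/R$ for every row. So the restriction of $\langle\cdot,z\rangle$ to $\mathcal A$ has norm at most $6/R$ in $L_q(\nu)$. Since $\langle\cdot,y\rangle$ is supported on $\mathcal A$, we get from (c) that
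\[
\Big|\|x\|_\nu-\big([y]^q+\|z\|_\mu^q\big)^{1/q}\Big|\leq3R^{-1/q}+\frac{12}{R}+o(1),
\]
uniformly in $x$. The quantity being subtracted does not depend on $\nu$. The lemma follows by taking first $R$ and then $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
By Proposition~\ref{prop:type}, $p_X=2$. Assume that $q=q_X>2$, and recall that $q$ is finite. Since $1/q'<1$, we can choose $p\in(1,2)$ and $\beta\in(\frac32,2)$ with $\beta/q'<3/p'$.

For independent random signs $\sigma_1,\sigma_2,\sigma_3$ and $t\in[0,1]$, let
\[
m_t^q=\E|\sigma_1+\sigma_2+\sigma_3-t\sigma_1\sigma_2\sigma_3|^q=\tfrac14(3-t)^q+\tfrac34(1+t)^q.
\]
The derivative at $0$ is $q(3-3^{q-1})/4<0$, so we can fix $t>0$ with $m_t<m_0$. Choose $\e>0$ and then $\delta\in(0,\frac1{10})$ such that $6\delta\leq\delta(\e,2)$ and
\[
(3\delta+\e)m_0+\delta m_t\leq\tfrac12(m_0-m_t).
\]

For large $k$, let $r_1,\dots,r_n$ be given by Lemma~\ref{lem:sample}. Let $L_q^n$ be the $L_q$-space of the uniform probability measure on $\{1,\dots,n\}$, and let $J:L_q^n\to X$ be a $(1+\delta)$-embedding. Define $T:(\R^I,\|\cdot\|_\mu)\to X$ by $Tx=J(\langle r_i,x\rangle)_{i\leq n}$. Then $\big|\|Tx\|-\|x\|_\mu\big|\leq3\delta\|x\|_\mu$.

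Let $\Gamma$ be the group of signed permutations of $I$ that preserve each of $I_1$, $I_2$, and $I_3$. It acts isometrically for $\|\cdot\|_\mu$. So by Lemma~\ref{lem:move}, for each $\pi\in\Gamma$ there is a $g_\pi\in\Iso(X)$ with $\|g_\pi T\pi-T\|\leq\e$.

Let $h$ be uniformly distributed on $\{\pm1\}^I$, and note that $\|h\|_\mu=m_0$. Let $v(h)\in L_q^n$ be the vector whose $i$th coordinate is the product of the three non-zero numbers of the form $(r_i)_ah_a$. For each $i$ these three numbers are independent signs, so
\[
\E\|Th-tJv(h)\|\leq(1+\delta)m_t.
\]
Now let
\[
W(h)=\frac1{|\Gamma|}\sum_{\pi\in\Gamma}g_\pi Jv(\pi h).
\]
Since $\pi h$ is uniformly distributed for each $\pi$, we have $\E\|Th-tW(h)\|\leq(1+\delta)m_t+\e m_0$. We also have $\|Th\|\geq(1-3\delta)m_0$, and therefore
\begin{equation}\label{eq:lower}
\E\|W(h)\|\geq\frac{m_0-m_t}{2t}.
\end{equation}

On the other hand, the $i$th coordinate of $v(\pi h)$ is $\pm h_ah_bh_c$, and as $\pi$ varies the triple $(a,b,c)$ is equidistributed in $I_1\times I_2\times I_3$. Each coordinate vector of $L_q^n$ has norm $n^{-1/q}$. Hence
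\[
W(h)=\sum_{a,b,c}h_ah_bh_c\,w_{abc},\qquad\text{with }\|w_{abc}\|\leq2n^{1/q'}k^{-3}.
\]
Since $X$ has type $p$, there is a constant $B$ with $\E\|\sum_i\sigma_ix_i\|^p\leq B^p\sum_i\|x_i\|^p$ for all finite sequences in $X$. Applying this once for each of $I_1$, $I_2$, and $I_3$ gives
\[
\E\|W(h)\|\leq2B^3n^{1/q'}k^{-3+3/p}=O\big(k^{\beta/q'-3/p'}\big).
\]
This tends to $0$, contradicting \eqref{eq:lower}.
\end{proof}

\subsection{The Remaining Cases}

\begin{cor}\label{cor:left}
Let $X$ be a separable stable Fra\"iss\'e space that is isometric to neither $\ell_2$ nor the Gurarij space. Then either
\begin{itemize}
\item $p_X=1$ and $q_X<\infty$, or
\item $p_X=q_X=2$ and $X$ does not have weak cotype $2$.
\end{itemize}
\end{cor}

\begin{proof}
By \cite[Prop.\ 2.13]{FLMT}, $X$ has finite cotype. If $p_X>1$, apply parts (ii) and (iii) of Theorem~\ref{thm:main}.
\end{proof}

We have not been able to exclude either case. In the first, Fact~\ref{fact:local} (ii) is unavailable and the averaging argument above gives no decay. In the second, $X$ has no equivalent inner product, so there is no set $\Omega$ to work with.

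\begin{quest}
Can either case of Corollary~\ref{cor:left} occur?
\end{quest}

In the proof of Proposition~\ref{prop:compact}, the accuracy of the almost isometry has to be fixed before the dimension of its domain is known. This is why we need a modulus that does not depend on the dimension.

\begin{quest}
Does Theorem~\ref{thm:main} (i) remain true if the $\delta$ in Definition~\ref{defn:stable} is allowed to depend on $\dim E$?
\end{quest}

\end{document}
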